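# Continuity and Replica Symmetry Breaking between Mean Field and Finite Dimensional Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin glass that mixes the $d$ dimensional $\pm J$ Edwards-Anderson model, with weight $1-\epsilon$, and the Gaussian Sherrington-Kirkpatrick model, with weight $\epsilon$. For every $d$, every temperature $T>0$ and every $\epsilon\in(0,1]$, we prove that the averaged overlap distribution has an infinite volume limit. The limit is the unique minimizer of a Parisi functional, and it is continuous in $\epsilon$. The Ghirlanda-Guerra identities and ultrametricity hold with no perturbation added. Overlaps near zero have probability at least $c\min(1,T\epsilon^{d-1})$. Thus, for $\epsilon>0$, spin glass order always breaks replica symmetry, whichever picture is correct at $\epsilon=0$.

---

It is an old question whether the replica symmetry breaking (RSB) solution [2] of the Sherrington-Kirkpatrick (SK) model also describes the finite dimensional Edwards-Anderson (EA) model. The droplet theory [3] predicts that it does not, and that the EA overlap takes only two opposite values. Marinari [1] approached the question by mixing the two Hamiltonians with a parameter $\epsilon$. In his simulations, with $d=3$, $L=8$ and $12$, and $T=0.7$, the averaged $P(q)$ varied smoothly with $\epsilon$ and kept weight at $q=0$. He read this as support for RSB in three dimensions.

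Rigorous work has mostly concerned the mean field end. The SK free energy is given by the Parisi formula [4,5]. Its minimizer is unique and, in zero field, has $0$ in its support [6]. The overlap law was long identified only for generic or perturbed models [7]. Aronow and Lopatto [8] recently identified it for the SK model itself, using the one-spin Parisi equation, which is not available once lattice bonds are present. For the EA model in a Gaussian field, window overlaps converge to the Parisi law as $d\to\infty$ [9]. At fixed $d$, the closest result known to us is the replica symmetric solution of an Ising model with an added SK term at high temperature [10].

Here we determine the overlap law of the mixed model at fixed $d$, at all temperatures and for all $\epsilon>0$. In particular we obtain Guerra's relations [11],

$$
E\langle q_{12}^2q_{23}^2\rangle=\tfrac12E\langle q_{12}^4\rangle+\tfrac12\big(E\langle q_{12}^2\rangle\big)^2,\qquad
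E\langle q_{12}^2q_{34}^2\rangle=\tfrac13E\langle q_{12}^4\rangle+\tfrac23\big(E\langle q_{12}^2\rangle\big)^2, \tag{1}
$$

in the infinite volume limit at each such $\epsilon$. Here $\langle\cdot\rangle$ is the Gibbs average over independent replicas and $E$ is the disorder average. The overlap is $q(\sigma,\tau)=\sigma\cdot\tau/N$, and $q_{ll'}=q(\sigma^l,\sigma^{l'})$.

The spins $\sigma_i=\pm1$ live on the $d$ dimensional torus with $N=L^d$ sites. Their Gibbs weight is

$$
\exp\Big(a\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j+\frac b2\,\sigma\cdot W\sigma\Big),\qquad a=\frac{1-\epsilon}{T},\quad b=\frac{\epsilon}{T}.
$$

The $J_{ij}$ are independent fair signs. The symmetric matrix $W$ has independent centered Gaussian entries, of variance $1/N$ off the diagonal and $2/N$ on it, so that $T_c=1$ at $\epsilon=1$. This is the model of [1], except that the mean field couplings are Gaussian instead of binary.

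**Theorem 1.** *Fix $d\ge1$ and $T>0$. For $\epsilon\in(0,1]$ the functional $\mathcal P$ of Proposition 4 has a unique minimizer $\mu_\epsilon$, which is weakly continuous in $\epsilon$. As $L\to\infty$, the law of $|q_{12}|$ under $E\langle\cdot\rangle$ converges to $\mu_\epsilon$, uniformly for $\epsilon$ in compact subsets of $(0,1]$. Moreover, with $\mu=\mu_\epsilon$,*

$$
nE\langle F\phi(|q_{1,n+1}|)\rangle-E\langle F\rangle\int\phi\,d\mu-\sum_{l=2}^nE\langle F\phi(|q_{1l}|)\rangle\longrightarrow0 \tag{2}
$$

*for every $n\ge1$, every continuous $\phi$, and every continuous function $F$ of the overlaps of $n$ replicas.*

The Ghirlanda-Guerra identities (2) imply (1). By Panchenko's theorem [7], applied to the Gram array $(q_{ll'}^2)$, they also imply that the limiting array $(|q_{ll'}|)$ is ultrametric and has the law of the Ruelle cascade of $\mu_\epsilon$.

**Theorem 2.** *For every $\delta\in(0,1]$ there is $c=c(d,\delta)>0$ such that, for all $T>0$ and $\epsilon\in(0,1]$,*

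$$
\mu_\epsilon([0,\delta))\ge c\,\min\{1,\;T\epsilon^{d-1}\}.
$$

So either $\mu_\epsilon=\delta_0$, or the support of $\mu_\epsilon$ has at least two points and replica symmetry is broken. A droplet-like law $\delta_q$ with $q>0$ never occurs.

To decide between the two cases, let $f(a,h)$ be the limit of $N^{-1}E\log Z$ for the pure EA model with coupling $a$ in independent centered Gaussian fields of variance $h^2$. Put

$$
\bar q(a,h)=1-2\,[f(a,h)-f(a,0)]/h^2 .
$$

By Gaussian integration by parts, this is the mean EA overlap, averaged over field variances in $[0,h^2]$. We call the EA model *ordered* at $a$ if $\liminf_{h\to0}\bar q(a,h)>0$.

**Theorem 3.** *For every $\epsilon\in(0,1]$ and $u\in(0,1]$,*

$$
\int q\,d\mu_\epsilon\ge\max\Big\{1-\frac T\epsilon,\ \ u\,\bar q(a,b\sqrt u)-\frac{u^2}2\Big\},\qquad \int q^2\,d\mu_\epsilon\le2\,\bar q(a,b).
$$

*In particular, replica symmetry is broken if $\epsilon>T$, or if the EA model is ordered at $a$.*

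Our main tool is a version of Theorem 1 in which the lattice weight is arbitrary. Let $\pi$ be a nonzero finite measure on $\{\pm1\}^N$, and set $Z=\sum_\sigma\pi(\sigma)e^{b\sigma\cdot W\sigma/2}$. For a probability measure $\mu$ on $[0,1]$ write $m(u)=\mu([0,u])$. When $m$ is a step function, define $\Phi$ on $[0,1]\times\mathbb R^N$ by

$$
\Phi(1,h)=\log\sum_\sigma\pi(\sigma)e^{h\cdot\sigma},\qquad
\Phi(u,h)=\frac1\zeta\log E\,e^{\zeta\Phi(u',\,h+b\sqrt{u'-u}\,g)}\quad\text{if }m=\zeta\text{ on }[u,u').
$$

Here $g$ is a standard Gaussian vector, and $\zeta=0$ means a plain average. The Parisi functional is

$$
\mathcal P_\pi(\mu)=\frac1N\Phi(0,0)-\frac{b^2}2\int_0^1u\,m(u)\,du .
$$

The function $\Phi$ solves $\partial_u\Phi+\frac{b^2}2(\Delta\Phi+m|\nabla\Phi|^2)=0$. Let $dY_u=b^2m\nabla\Phi(u,Y_u)\,du+b\,dB_u$ with $Y_0=0$, where $B$ is a Brownian motion. By Itô's formula $\nabla\Phi(u,Y_u)$ is a martingale with entries in $[-1,1]$. Hence $\Gamma(u)=N^{-1}E|\nabla\Phi(u,Y_u)|^2$ is nondecreasing and lies in $[0,1]$. Differentiating the equation along a path of step functions with velocity $\dot m$ gives, as in [6],

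$$
\dot{\mathcal P}_\pi=\frac{b^2}2\int_0^1(\Gamma(u)-u)\,\dot m(u)\,du . \tag{3}
$$

The same computation shows that $\Phi(0,0)$ increases with $m$. From (3),

$$
|\mathcal P_\pi(\mu)-\mathcal P_\pi(\mu')|\le\frac{b^2}2\int_0^1|m-m'|, \tag{4}
$$

which extends $\mathcal P_\pi$ to all $\mu$.

Let $\pi_J$ be the EA weight, and let $\mathcal P_L=E_J\mathcal P_{\pi_J}$. Both $\mathcal P_L$ and $N^{-1}E\log Z$ are locally Lipschitz in $(a,b)$, uniformly in $L$ and $\mu$. For the dependence of $\Phi$ on $b$, this follows from its cascade representation [7] and integration by parts.

**Proposition 4.** *$\mathcal P_L$ converges uniformly in $\mu$ to a functional $\mathcal P$, jointly continuous in $(a,b,\mu)$, and $N^{-1}E\log Z\to\min\mathcal P$.*

*Proof.* Cut the torus into cubes of side $\ell$ and volume $M=\ell^d$. Delete the lattice bonds between cubes, and the $o(N)$ leftover sites. This changes $\mathcal P_L$ and $N^{-1}E\log Z$ by at most $da/\ell+o(1)$. Since $\Phi$ is now additive over cubes, $\mathcal P_L$ becomes the averaged functional $\mathcal P^{(\ell)}$ of one free cube.

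Regard each cube as one vector spin, with a bounded random self-energy $aH_J$. The covariance of the mean field term is a multiple of the squared trace of the overlap matrix, which is convex. The Parisi formula for convex vector spins with independent bounded self-energies [12, Proposition 2.1] gives the limiting free energy of this model as

$$
\inf_p\Big\{\frac1ME\log\int\sum_{\sigma\in\{\pm1\}^M}e^{aH_J(\sigma)+b\,z^p(\alpha)\cdot\sigma}\,d\mathfrak R(\alpha)-\frac{b^2}2p(1)+\frac{b^2}4\Big(1+\int_0^1p^2\Big)\Big\}.
$$

Here $p\ge0$ is bounded and nondecreasing on $[0,1]$, and $\mathfrak R$ is the Ruelle cascade with uniform overlap $\alpha\wedge\alpha'$. The coordinates of $z^p$ are independent Gaussian fields with covariance $p(\alpha\wedge\alpha')$.

Replace $p$ by $\min(p,1)$. By Gaussian interpolation the sum of the first two terms rises by at most $\frac{b^2}2\int(p-1)_+$, and the last term falls by at least as much. For $p\le1$ the expression equals $\mathcal P^{(\ell)}$ at the law of $p$. So the infimum is $\min\mathcal P^{(\ell)}$. Let $L\to\infty$ and then $\ell\to\infty$. ∎

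Knowing the free energy does not by itself give the overlap law of an unperturbed model. The next theorem supplies this step.

**Theorem 5.** *Let $\pi_N$ be nonrandom and invariant under $\sigma\to-\sigma$, and let $b_N\to b>0$. Suppose that, for a fixed $\mu$,*

$$
\mathcal P_{\pi_N}(\mu)-N^{-1}E\log Z\to0 . \tag{5}
$$

*Then (2) holds. In particular, taking $n=1$, the law of $|q_{12}|$ converges to $\mu$.*

The idea is that polynomials in $W$, evaluated between two replicas, are deterministic functions of their overlap. We borrow three ingredients. The two-replica interpolation is Talagrand's [5]. The use of constrained replica bounds to determine observables appears in [8]. The strong log-concavity of Gaussian disorder given the replicas is taken from [9] and the work cited there.

We write $b$ for $b_N$, and $G$ for the Gibbs measure. Let $U_{-1}=0$, $U_0=1$ and $U_{k+1}(x)=xU_k(x)-U_{k-1}(x)$ be the Chebyshev polynomials of the semicircle law. Define

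$$
X_k(\sigma,\tau)=\frac1N\,\sigma\cdot U_k(W)\tau,\qquad
\lambda(u)=\int_u^1m,\qquad
e_k(t)=(k+1)\,b^k\int_0^t\lambda(|u|)^k\,du .
$$

In the odd function $e_k$ we use the limiting value of $b$. Differentiating in $t$, and using $\int_t^1me_k'=b^k\lambda(t)^{k+1}$, one checks that for $t\in[0,1]$

$$
e_{k+1}(t)=b\int_0^tm(u)\,\big(ue_k(u)\big)'\,du+b\int_t^1m(u)\,\big(e_k(t)+te_k'(u)\big)\,du . \tag{6}
$$

We will need one integration by parts. Let $D_{ij}$ be the derivative in $W$ along $E_{ij}+E_{ji}$, where $E_{ij}$ are the matrix units. Then $E[W_{ij}w(W)]=N^{-1}E[D_{ij}w]$. Apply this to $N^{-1}E[w\;\sigma\cdot WU_k(W)\tau]$.

When the derivative falls on $U_k(W)$, it produces normalized traces of powers of $W$ and terms of order $1/N$. The traces converge to the moments of the semicircle law $\rho_{\rm sc}$, and

$$
\int\frac{U_k(x)-U_k(y)}{x-y}\,\rho_{\rm sc}(dy)=U_{k-1}(x).
$$

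These terms therefore add up to $X_{k-1}$, and the recursion for $U_k$ gives

$$
E[wX_{k+1}(\sigma,\tau)]=N^{-2}\sum_{i,j}\sigma_i\,E\big[(U_k(W)\tau)_j\,D_{ij}w\big]+\text{error}. \tag{7}
$$

The error is at most $E[|w|\,r_N(W)]$, where $r_N$ does not depend on $\sigma,\tau$ and $Er_N\to0$.

We use (7) with $w$ a product of Gibbs weights, summed over configurations. Each factor $e^{b'\rho\cdot W\rho/2}$ in $w$ then contributes $b'q(\sigma,\rho)X_k(\rho,\tau)$. Each normalization contributes the corresponding terms for a fresh replica, with a minus sign.

We next construct a constrained two-replica system. Fix $t\in[0,1]$ and $\kappa\in(0,1)$. Let $\mathcal B$ be a nonrandom set of pairs $\boldsymbol\sigma=(\sigma^1,\sigma^2)$ with $|q_{12}-t|\le\kappa$. Choose a step function $m'$ with a breakpoint at $t$, with strictly increasing values in $(0,1)$ on $[0,1)$, and with $\int|m-m'|\le\kappa^2$. Let $\mu'$ be the corresponding measure. Set

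$$
\tilde m=\tfrac12m'\ \text{ on }[0,t),\qquad \tilde m=m'\ \text{ on }[t,1),\qquad
C(u)=\begin{pmatrix}u&\min(u,t)\\ \min(u,t)&u\end{pmatrix}.
$$

Take a Ruelle cascade with finitely many levels and weights $v_\alpha$, whose overlap $u=u(\alpha,\alpha')$ has distribution function $\tilde m$, with $u(\alpha,\alpha)=1$. Take independent centered Gaussian fields $z=(z^1,z^2)$ and $y$ with

$$
Ez^i_x(\alpha)z^j_{x'}(\alpha')=\delta_{xx'}C_{ij}(u),\qquad Ey(\alpha)y(\alpha')=\tfrac12\|C(u)\|^2,
$$

where $x,x'$ are sites and $\|\cdot\|$ is the Frobenius norm. Let $G_s$, with average $\langle\cdot\rangle_s$, be the measure on $\{(\boldsymbol\sigma,\alpha):\boldsymbol\sigma\in\mathcal B\}$ with weights $v_\alpha\pi(\sigma^1)\pi(\sigma^2)e^{H_s}$, where

$$
H_s=\sqrt s\,\Big(\frac b2\sum_{i=1,2}\sigma^i\cdot W\sigma^i+b\sqrt N\,y(\alpha)\Big)+b\sqrt{1-s}\sum_{i=1,2}z^i(\alpha)\cdot\sigma^i .
$$

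Write $(\boldsymbol\tau,\alpha')$ for a second sample and $\mathbf q$ for the matrix $(q(\sigma^i,\tau^j))_{i,j}$. By the invariance of cascades under such reweightings [7, Theorem 4.4], $u(\alpha,\alpha')$ still has distribution function $\tilde m$ under $E\langle\cdot\rangle_s$.

**Lemma 6.** *Assume (5), and suppose that $N^{-1}E\log G^{\otimes2}(\mathcal B)\to0$ along a subsequence. For large $N$ in it there is $s\in[1-\kappa,1]$ with the following properties, where $K$ depends only on $b$.*

*(i) $E\langle\|\mathbf q-C(u)\|^2\rangle_s\le K\kappa$.*

*(ii) The law of $(W,\boldsymbol\sigma,\boldsymbol\tau)$ under $E\langle\cdot\rangle_s$ has relative entropy at most $K\kappa N$ with respect to its law when the four configurations are independent samples from $G$.*

*Proof.* Let $\varphi(s)$ be $1/N$ times the expected log partition function of $G_s$. Gaussian interpolation and the constraint give

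$$
\varphi'(s)\le\frac{b^2\kappa^2}2-\frac{b^2}4E\langle\|\mathbf q-C(u)\|^2\rangle_s .
$$

At $s=0$ drop the constraint and use the cascade recursion. Above $t$ the two fields have independent increments, so the recursion gives a sum of two copies of $\Phi$. Below $t$ the fields coincide, and halving $m'$ compensates for doubling $\Phi$. Hence $\varphi(0)\le2\Phi(0,0)/N$, with $\Phi$ computed for $m'$.

At $s=1$ the cascade factors out and contributes $\frac{b^2}4\int\tilde m\,d\|C\|^2=b^2\int um'$. Therefore

$$
\frac1NE\log\big(Z^2G^{\otimes2}(\mathcal B)\big)+\frac{b^2}4\int_0^1E\langle\|\mathbf q-C(u)\|^2\rangle_s\,ds\le2\mathcal P_\pi(\mu')+\frac{b^2\kappa^2}2 .
$$

By (4), (5) and the hypothesis, the integral is at most $K\kappa^2$ for large $N$. So (i) holds for some $s\in[1-\kappa,1]$.

For (ii), Jensen's inequality bounds the relative entropy by

$$
D(G_s\|G_1)\le\langle H_s-H_1\rangle_s-\langle H_s-H_1\rangle_1 .
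$$

All covariances of $H_s-H_1$ with $H_s$ or with $H_1$ are $O((1-s)N)$. Integration by parts thus gives $E\,D(G_s\|G_1)\le K\kappa N$.

The $\boldsymbol\sigma$ marginal of $G_1$ is $G^{\otimes2}(\,\cdot\,|\mathcal B)$. Replacing it by $G^{\otimes2}$ adds $-E\log G^{\otimes2}(\mathcal B)=o(N)$ to the entropy. Taking two samples doubles the bound, and averaging over the cascade and its fields can only lower it. ∎

Call an event *rare* if its probability under $E\langle\cdot\rangle$ is at most $e^{-cN}$, for some $c>0$ and all large $N$. We use the entropy inequality

$$
P(A)\le\frac{D(P\|P_0)+\log2}{\log(1/P_0(A))}.
$$

With (ii), it shows that a rare event concerning $W$ and any two of the four configurations has probability at most $K\kappa/c+o(1)$ under $E\langle\cdot\rangle_s$.

**Lemma 7.** *Assume (5). For all $k\ge0$, $\eta>0$ and $i,j\in\{1,2\}$, the event $|X_k(\sigma^i,\sigma^j)-e_k(q_{ij})|>\eta$ is rare.*

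*Proof.* For $k=0$ the two quantities are equal. Assume the statement for $k$, and fix $i,j$.

Given $\boldsymbol\sigma$, the matrix $W$ has density proportional to

$$
\exp\Big(-\frac N4\operatorname{tr}W^2+\frac b2\sum_{l=1,2}\sigma^l\cdot W\sigma^l-2\log Z(W)\Big).
$$

Since $\log Z$ is convex, this law is strongly log-concave with constant $N/2$ in the Frobenius norm.

On the convex set $\{\|W\|_{\rm op}\le3\}$, the function $X_{k+1}(\sigma^i,\sigma^j)$ is Lipschitz, uniformly in $N$ and $\boldsymbol\sigma$. Compose it with the projection onto that set, and let $\theta(\boldsymbol\sigma)$ be the conditional mean of the result. The event $\|W\|_{\rm op}>3$ is rare. Concentration for strongly log-concave laws [13] then shows that

$$
|X_{k+1}(\sigma^i,\sigma^j)-\theta(\boldsymbol\sigma)|>\eta'\quad\text{is rare for every }\eta'>0. \tag{8}
$$

The function $\theta$ does not depend on $W$. For $t\in[0,1]$ and either sign, we may therefore use the nonrandom set

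$$
\mathcal B=\big\{\boldsymbol\sigma:\ |q_{12}-t|\le\kappa,\ \ \pm\big(\theta(\boldsymbol\sigma)-e_{k+1}(C_{ij}(1))\big)\ge\eta\big\}.
$$

We claim that $\mathcal B$ is rare once $\kappa$ is small enough.

Suppose not. Then, for arbitrarily small $\kappa$, Gaussian concentration of log partition functions gives $N^{-1}E\log G^{\otimes2}(\mathcal B)\to0$ along a subsequence, and Lemma 6 applies. We compute $E\langle X_{k+1}(\sigma^i,\sigma^j)\rangle_s$ in two ways.

Write $\approx$ for equality up to an error that vanishes when $N\to\infty$ and then $\kappa\to0$. The variables $X_k$ are bounded by polynomials in $\|W\|_{\rm op}$, so events of small probability contribute little to their means. The rates in (8) and in the induction hypothesis do not depend on $\kappa$.

First, (8) and the entropy inequality give $E\langle X_{k+1}(\sigma^i,\sigma^j)\rangle_s\approx E\langle\theta\rangle_s$. By the definition of $\mathcal B$, this differs from $e_{k+1}(C_{ij}(1))$ by at least $\eta$.

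Second, (7) gives

$$
E\langle X_{k+1}(\sigma^i,\sigma^j)\rangle_s\approx b\sum_{l=1,2}E\big\langle q(\sigma^i,\sigma^l)X_k(\sigma^l,\sigma^j)-q(\sigma^i,\tau^l)X_k(\tau^l,\sigma^j)\big\rangle_s .
$$

By the induction hypothesis and the entropy inequality, each $X_k$ may be replaced by $e_k$ of the corresponding overlap. By the constraint and (i), the overlaps may be replaced by entries of $C(1)$ and $C(u)$. With $\psi(u)=\sum_lC_{il}(u)\,e_k(C_{lj}(u))$, the right side becomes

$$
b\,\big(\psi(1)-E\langle\psi(u)\rangle_s\big)=b\int_0^1\tilde m\,\psi' .
$$

For $i\ne j$ this is the right side of (6) at $t$, with $m'$ in place of $m$. For $i=j$ it is the same expression at $t=1$. In both cases it is $\approx e_{k+1}(C_{ij}(1))$. This contradicts the first computation and proves the claim.

Now cover $[0,1]$ by finitely many such neighborhoods, each so short that $e_{k+1}$ varies by less than $\eta$ on it. Together with (8), this proves the statement for $k+1$ on $\{q_{12}\ge0\}$, with $3\eta$ in place of $\eta$. Reversing $\sigma^2$ handles $q_{12}<0$. ∎

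*Proof of Theorem 5.* Apply (7) to $n$ replicas from $G$:

$$
E\langle FX_{k+1}(\sigma^1,\sigma^1)\rangle=bE\Big\langle F\Big(\sum_{l=1}^nq_{1l}X_k(\sigma^l,\sigma^1)-nq_{1,n+1}X_k(\sigma^{n+1},\sigma^1)\Big)\Big\rangle+o(1).
$$

Insert Lemma 7, and put $\phi_k(t)=te_k(t)$, which is even. At $t=1$, equation (6) reads $e_{k+1}(1)=b\,[e_k(1)-\int\phi_k\,d\mu]$. The result is exactly (2) for $\phi=\phi_k$.

The functions $\phi$ satisfying (2) form a closed linear space containing the constants. By the Weierstrass theorem, it contains $t\int_0^t\omega(\lambda(u))\,du$ for every continuous $\omega$.

Let $q_0=\min\operatorname{supp}\mu$. The function $\lambda$ is constant on $[0,q_0]$ and strictly decreasing on $[q_0,1]$. Thus $\omega\circ\lambda$ can be any continuous function that is constant on $[0,q_0]$. Hence (2) holds for every continuous $\phi$ that is proportional to $t^2$ on $[0,q_0]$.

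If $q_0=0$, adding constants finishes the proof. Otherwise take $n=1$ and $\phi=\min(t^2,q_0^2)$. This shows that $|q_{12}|\ge q_0$ almost surely in the limit. Only the values of $\phi$ on $[q_0,1]$ then matter, and these are arbitrary. ∎

*Proof of Theorem 1.* Let $\mu$ be any minimizer of $\mathcal P$ at $\epsilon$, and let $\epsilon_L\to\epsilon$. Changing one $J_{ij}$ changes $\Phi(0,0)$ and $E_W\log Z$ by at most $2a$. By McDiarmid's inequality, the Borel-Cantelli lemma and Proposition 4, condition (5) holds for $\pi_J$ for almost every realization of the lattice couplings. Theorem 5 and bounded convergence give (2).

So the law of $|q_{12}|$ converges to every minimizer, and the minimizer is unique. Uniqueness, compactness and the joint continuity of $\mathcal P$ make $\mu_\epsilon$ continuous. The convergence is locally uniform because the sequence $\epsilon_L$ was arbitrary. ∎

We turn to the weight near $q=0$. The mechanism is of Imry-Ma type [3,14]. Reversing the fields in a cube is equivalent to reversing the couplings on its boundary, and that has only a surface effect. The free energy is therefore almost even in the fields of each cube separately. Even functions satisfy a stronger Poincaré inequality.

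**Lemma 8.** *For $\delta\in(0,1]$ there is $c_0\in(0,1/8]$, independent of $M$, with the following property. If $w$ is a smooth even function of a standard Gaussian vector in $\mathbb R^M$, and $|\partial_iw|\le1$ for all $i$, then*

$$
\operatorname{Var}w\le(\tfrac12-c_0)\,E|\nabla w|^2+\tfrac12c_0\delta M .
$$

*Proof.* Let $\gamma_i=E(\partial_iw)^2\le1$. Let $l_i$ be the linear term in the Hermite expansion of $\partial_iw$, and let $r_i=\gamma_i-El_i^2$. Only even degrees occur in $w$, so

$$
\operatorname{Var}w\le\sum_i\big(\tfrac12El_i^2+\tfrac14r_i\big)=\sum_i\big(\tfrac12\gamma_i-\tfrac14r_i\big).
$$

Suppose that $\gamma_i\ge\delta/2$. Then either $r_i\ge\gamma_i/2$, or the Gaussian variable $l_i$ has variance at least $\delta/4$. In the second case $|\partial_iw|\le1$ gives

$$
r_i\ge E(|l_i|-1)_+^2\ge r_*:=E\big(\sqrt\delta\,|g_1|/2-1\big)_+^2>0 .
$$

With $c_0=\min(1/8,r_*/4)$, we get $r_i/4\ge c_0\gamma_i$ in both cases. The indices with $\gamma_i<\delta/2$ are covered by the last term of the claimed bound. ∎

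*Proof of Theorem 2.* We may assume that $1/\delta$ is an integer. Take a grid of small mesh $\eta$ containing $\delta$. For $x\in[0,1/2]$, let $\Psi(x)$ be the minimum of $\mathcal P_L$ over nondecreasing step functions $m$ on this grid that equal $x$ on $[0,\delta)$. By (4), $\Psi$ is Lipschitz. We will show that it decreases at a definite rate for small $x$.

Fix $x>0$ and a minimizer $m$. Let $t\ge\delta$ be maximal with $m=x$ on $[0,t)$. From now on $\Gamma$ includes the average over $J$.

If $t<1$, two variations are admissible. We may lower $m$ slightly on $[t,t+\eta)$, and we may subtract a small multiple of $1-m$ on $[t,1)$. By (3) and the monotonicity of $\Gamma$,

$$
\Gamma(t)\le t+\eta,\qquad\int_t^1(1-m)(\Gamma-u)\,du\le0 . \tag{9}
$$

Both inequalities are trivial if $t=1$.

Put $V(J,g)=\Phi(t,b\sqrt t\,g)-\Phi(0,0)$. Since $m=x$ on $[0,t)$, the pair $(J,g)=(J,Y_t/(b\sqrt t))$ has density $e^{xV}$ with respect to independent fair signs and standard Gaussians. By Itô's formula, its relative entropy and mean squared gradient are

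$$
D=\frac{b^2x^2N}2\int_0^t\Gamma,\qquad E|\nabla_gV|^2=b^2tN\,\Gamma(t). \tag{10}
$$

Partition the torus into cubes $\Lambda$ of side $\ell$ and volume $M$, taking $L$ to be a large multiple of $\ell$. Let $\partial\Lambda$ be the set of $2dM/\ell$ bonds leaving $\Lambda$.

Let $D_\Lambda$ be the relative entropy of the conditional law of $(g_\Lambda,J_{\partial\Lambda})$, given all other variables, with respect to its product law $P_0$. Tensorization of entropy in $g$ at fixed $J$, followed by the chain rule, gives $D\le\sum_\Lambda E D_\Lambda$. The conditional law has density proportional to $e^{xV}$ with respect to $P_0$.

We have $|\partial V/\partial g_i|\le b\sqrt t$, and changing one coupling changes $V$ by at most $4a$. Under $P_0$, the variable $V$ is therefore subgaussian with variance proxy

$$
v=b^2M+8da^2M/\ell .
$$

We will choose $\ell\ge8d/\epsilon^2$, so that $v\le2b^2M$, and we will keep $x\sqrt v\le1$. Expanding the log moment generating function gives, with $K$ now denoting universal constants,

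$$
D_\Lambda\le\frac{x^2}2\big(\operatorname{Var}_0V+Kxv^{3/2}\big).
$$

By Pinsker's inequality, the conditional law is within $Kx\sqrt v$ of $P_0$ in total variation.

Let $\bar V$ be the $P_0$ average of $V$ over $J_{\partial\Lambda}$. The Efron-Stein inequality gives

$$
\operatorname{Var}_0V\le\operatorname{Var}_0\bar V+8da^2M/\ell .
$$

The change of variables $\sigma_\Lambda\to-\sigma_\Lambda$ shows that $V$ is invariant under $(g_\Lambda,J_{\partial\Lambda})\to(-g_\Lambda,-J_{\partial\Lambda})$. Hence $\bar V$ is even in $g_\Lambda$, and Lemma 8 applies to $\bar V/(b\sqrt t)$.

By Jensen's inequality, $E_0|\nabla_\Lambda\bar V|^2\le E_0|\nabla_\Lambda V|^2$. Replacing $P_0$ by the conditional law in the last expectation costs at most $Kx\sqrt v\,b^2M$. Summing over cubes and using (10), we obtain

$$
\int_0^t\Gamma\le(\tfrac12-c_0)\,t\,\Gamma(t)+\tfrac12c_0\delta t+\frac{8d}{\epsilon^2\ell}+Kxb\sqrt M .
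$$

With (9) and $t\ge\delta$, this gives

$$
\int_0^t(\Gamma-u)\,du\le-\tfrac12c_0\delta^2+\eta+\frac{8d}{\epsilon^2\ell}+Kxb\sqrt M .
$$

Choose $\ell=\lceil K_1/\epsilon^2\rceil$ with $K_1=K_1(d,\delta)$ large. Then $b\sqrt M\le(2K_1)^{d/2}/(T\epsilon^{d-1})$. Set $x_*=c_1\min(1,T\epsilon^{d-1})$ with $c_1=c_1(d,\delta)$ small. For $x\le x_*$ and small $\eta$, the right side is at most $-c_2$, where $c_2=c_0\delta^2/4$.

Now move $m$ in the direction $1-m$, which raises $x$ at speed $1-x$. By (3) and (9), the derivative of $\mathcal P_L$ is at most $-(1-x)b^2c_2/2$. So the upper right derivative of $\Psi$ is at most $-b^2c_2/2$ on $(0,x_*)$, and

$$
\min\mathcal P_L\le\Psi(x_*)\le\Psi(0)-\frac{b^2}2c_2x_* .
$$

Finally, set the distribution function of $\mu_\epsilon$ to zero on $[0,\delta)$ and round it to the grid. By (4),

$$
\Psi(0)\le\mathcal P_L(\mu_\epsilon)+\frac{b^2}2\big(\mu_\epsilon([0,\delta))+\eta\big).
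$$

Letting $L\to\infty$ and $\eta\to0$ gives $\mu_\epsilon([0,\delta))\ge c_2x_*$. ∎

*Proof of Theorem 3.* We have $|U_k|\le k+1$ on $[-2,2]$, and $\|W\|_{\rm op}\to2$. Lemma 7 therefore gives $e_k(1)\le k+1$, that is, $\int_0^1(b\lambda)^k\le1$. Letting $k\to\infty$ yields $b\lambda(0)\le1$. Since $\lambda(0)=1-\int q\,d\mu_\epsilon$, this is the first lower bound.

From the definitions, $\mathcal P(\delta_0)=f(a,0)+b^2/4$ and

$$
\mathcal P(\delta_u)=\mathcal P(\delta_0)-\frac{b^2}2\Big(u\,\bar q(a,b\sqrt u)-\frac{u^2}2\Big).
$$

By minimality and (4),

$$
\mathcal P(\delta_u)\ge\mathcal P(\mu_\epsilon)\ge\mathcal P(\delta_0)-\frac{b^2}2\int q\,d\mu_\epsilon ,
$$

which gives the second lower bound. Since $\Phi(0,0)$ increases with $m$,

$$
\mathcal P(\delta_0)\ge\mathcal P(\mu_\epsilon)\ge f(a,b)-\frac{b^2}4\Big(1-\int q^2d\mu_\epsilon\Big),
$$

which is the upper bound.

If $\epsilon>T$, or if the EA model is ordered at $a$ and $u$ is small, the lower bound is positive. Theorem 2 then gives RSB. ∎

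We can now return to the observations of [1]. The averaged $P^\epsilon(q)$ and all its moments have limits that are continuous on $(0,1]$.

Single samples behave differently. By (2), the variance over the disorder of $\langle\phi(|q_{12}|)\rangle$ tends to $\frac13\operatorname{Var}_{\mu_\epsilon}\phi$. Sample to sample fluctuations thus persist wherever $\mu_\epsilon\ne\delta_0$. We have not proved the chaotic dependence of one sample on $\epsilon$.

For binary mean field couplings we obtain only the second moment. The limiting free energy is unchanged, by the universality argument of [15]. For both coupling laws, the $b$ derivative of the finite volume free energy is $\frac b2(1-E\langle q_{12}^2\rangle)+o(1)$. The limit is $C^1$ in $b$ by Theorem 1, so convexity gives $E\langle q_{12}^2\rangle\to\int q^2d\mu_\epsilon$ in the binary case too.

Suppose that the EA model is ordered at all temperatures below some $T_c$, as both competing pictures assert for $d=3$. Then replica symmetry is broken for $0<\epsilon<1-T/T_c$ and for $\epsilon>T$. When $T<T_c/(1+T_c)$, these ranges cover all of $(0,1]$.

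Theorem 3 also gives a weak form of continuity at the endpoint. If $\bar q\ge q_*>0$ near $(a,h)=(1/T,0)$, then $\liminf_{\epsilon\to0}\int q\,d\mu_\epsilon\ge q_*^2/2$. If $\bar q\to0$ at that point, then $\mu_\epsilon\to\delta_0$.

We do not prove that $\mu_\epsilon$ tends to the overlap law of the pure EA model, and we do not decide whether that model breaks replica symmetry. Continuity, ultrametricity and a positive weight near $q=0$ hold for $\epsilon>0$ under either picture, so they cannot by themselves distinguish the two.

What could distinguish them is the behavior of this weight as $\epsilon\to0$. Heuristically, droplet scaling with stiffness exponent $\theta$ gives a length $\xi\sim\epsilon^{-2/(d-2\theta)}$ and a weight $T\xi^{-\theta}$. At the Fisher-Huse bound $\theta=(d-1)/2$ this is the power $T\epsilon^{d-1}$ of Theorem 2. For $d=3$ and $\theta\simeq0.2$ it is about $T\epsilon^{0.15}$, a decay that would be hard to detect with $\epsilon\ge0.1$.

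**References**

[1] E. Marinari, *Numerical evidence for continuity of mean field and finite dimensional spin glasses*, arXiv:cond-mat/9807261.

[2] M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).

[3] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

[4] F. Guerra, Commun. Math. Phys. **233**, 1 (2003).

[5] M. Talagrand, Ann. Math. **163**, 221 (2006).

[6] A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields **161**, 817 (2015); Commun. Math. Phys. **335**, 1429 (2015).

[7] D. Panchenko, *The Sherrington-Kirkpatrick Model* (Springer, 2013).

[8] P. M. Aronow and P. Lopatto, *Overlap structure of mixed even $p$-spin models*, arXiv:2609.17442.

[9] P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, *The local overlap law for the Edwards-Anderson model in high dimension*, arXiv:2612.47098.

[10] F. Comets, F. Guerra and F. L. Toninelli, arXiv:math/0501164.

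[11] F. Guerra, Int. J. Mod. Phys. B **10**, 1675 (1996); S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[12] H.-B. Chen and V. Issa, *Parisi formula and large deviations for mean-field spin glasses with Mattis interactions*, arXiv:2603.12033.

[13] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[14] Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[15] P. Carmona and Y. Hu, Ann. Inst. H. Poincaré Probab. Stat. **42**, 215 (2006).
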